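\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\BB}{\mathcal B}
\newcommand{\RR}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title{Tight Bounds on Polychromatic Colorings of $t$-tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the pairs of any finite planar point set can be colored with $k$ colors so that all colors appear in every disc with at least $C\sqrt k$ points, where $C$ is an absolute constant. This is optimal up to the value of $C$. It improves the recent linear bound of Smorodinsky and settles a problem posed in his paper.

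More generally, for $t$-tuples and pseudo-discs the threshold is $\Theta(tk^{1/t})$, uniformly for all $t,k\geq2$; the previous bound was $O_t(k^{1/(t-1)})$. We also determine the threshold for shrinkable hypergraphs of VC-dimension at most $d$, for every tuple size. It is $\Theta_{d,t}(k^{1/(t-d+1)})$ if $t\geq d$ and infinite if $t<d$; the previous bound was $O_{d,t}(k^{1/(t-d)})$ for $t>d$.

The geometric proof gives each point a short list of colors so that the lists in every large pseudo-disc cover all colors. It uses dispersers and a strong Erd\H os--Hajnal property of pseudo-discs. The bounds for VC-dimension come from the Frankl--Pach inequality, Hall's theorem and a sparse Ramsey construction.
\end{abstract}

\section{Introduction}
Let $H=(V,E)$ be a finite hypergraph, and call a $t$-element subset of $V$ a \emph{$t$-tuple}. A coloring of the $t$-tuples with the colors $[k]=\{1,\dots,k\}$ is \emph{$(t,k,f)$-polychromatic} if all $k$ colors occur inside each hyperedge with $f$ or more vertices. We write $f_H(t,k)$ for the least $f$ that admits such a coloring, and $f_{\HH}(t,k)$ for its supremum over a family $\HH$. A finite point set $P$ and a family $\RR$ of regions define the hypergraph $H(P,\RR)$ on $P$ with hyperedges $P\cap R$, $R\in\RR$. Those defined by discs in the plane form the family $\HH_{\mathrm{disc}}$.

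The case $t=1$ originates in Pach's question on decomposing multiple coverings~\cite{Pach}. The threshold is linear in $k$ for halfplanes~\cite{SY} and for translates of a convex polygon~\cite{GV}. It is infinite, already for two colors, for axis-parallel rectangles~\cite{CPST} and for unit discs~\cite{PP}.

Coloring tuples overcomes these obstructions. Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP} gave polynomial thresholds for boxes. Biniaz et al.~\cite{BDMSSS} gave exponential thresholds for pairs with respect to discs and pseudo-discs, and for $(d+1)$-tuples in shrinkable hypergraphs of VC-dimension $d$. The best bounds so far are due to Smorodinsky~\cite{Smo}: $O_t(k^{1/(t-1)})$ for pseudo-discs, and $O_{d,t}(k^{1/(t-d)})$ for shrinkable hypergraphs of VC-dimension $d<t$. In the other direction, a hyperedge with $f$ vertices has only $\binom ft\leq(\mathrm ef/t)^t$ tuples, which gives the \emph{counting bound} $f\geq tk^{1/t}/\mathrm e$. Smorodinsky asked whether the threshold for pairs and discs is $O(\sqrt{k\log k})$ or even $O(\sqrt k)$, and whether the exponent for pseudo-discs is $1/t$ in general. We answer both questions in their strongest form, and we find the true exponent for VC-dimension as well.

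\paragraph{Our results.}
Closed Jordan regions form a family of \emph{pseudo-discs} if the boundaries of any two of them have at most two common points. Let $\HH_{\mathrm{pd}}\supseteq\HH_{\mathrm{disc}}$ be the family of hypergraphs $H(P,\RR)$ in which $\RR$ is a family of pseudo-discs.

\begin{theorem}\label{thm:pd}
There is an absolute constant $C$ such that, for all integers $t\geq2$ and $k\geq2$,
\[
 \frac1{\mathrm e}\,t\,k^{1/t}\leq f_{\HH_{\mathrm{disc}}}(t,k)\leq f_{\HH_{\mathrm{pd}}}(t,k)\leq C\,t\,k^{1/t}.
\]
In particular, the threshold for pairs is $\Theta(\sqrt k)$ for both families.
\end{theorem}

By~\cite{PP}, the condition $t\geq2$ cannot be dropped.

The \emph{trace} of $H$ on $X\subseteq V$ is the hypergraph $H[X]$ on $X$ with hyperedges $e\cap X$, $e\in E$. The set $X$ is \emph{shattered} if all its subsets arise in this way, and the \emph{VC-dimension} is the maximum size of a shattered set. We call $H$ \emph{shrinkable} if each hyperedge $e$ contains hyperedges of all sizes $1,\dots,|e|$. Let $\HH_d$ be the family of shrinkable hypergraphs of VC-dimension at most $d$.

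\begin{theorem}\label{thm:vc}
Let $d,t\geq1$. If $t\geq d$, there is a constant $C_{d,t}$ such that, for all $k\geq2$,
\[
 k^{1/(t-d+1)}\leq f_{\HH_d}(t,k)\leq C_{d,t}\,k^{1/(t-d+1)}.
\]
If $t<d$, then $f_{\HH_d}(t,k)=\infty$ for all $k\geq2$.
\end{theorem}

Thus the threshold for $(d+1)$-tuples is $\Theta_d(\sqrt k)$, and $d$-tuples already have a linear threshold. For $d\geq2$ the counting bound gives the wrong exponent, however large $t$ is.

\paragraph{Proof outline.}
Consider pairs, and a disc with $m$ points. In~\cite{Smo} the points are put in a degeneracy order, and all $k$ colors of the disc are supplied by the pairs through one of its points. This allows at most $m-1$ colors. To reach $\Omega(m^2)$ colors, we let many points of the disc share the work. Each point $p$ receives a list $L(p)$ of $O(m)$ colors, which it supplies by the local coloring of~\cite{Smo}. We need the lists in every disc to cover all the colors. With lists of size one this would be a polychromatic coloring of the points, which need not exist. Our main step shows that somewhat longer lists suffice.

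We build the lists one point at a time. A color is \emph{overdue} at $p$ if some disc through $p$ has gone for a long time without it. The longer the delay, the larger the share of the overdue colors that $p$ accepts, and at the last level it accepts all of them. The choices are made through fixed dispersers, so any large set of points in a disc jointly rejects only a few colors. If many colors were long overdue at $p$, the Erd\H os--Hajnal property would give one large set of earlier points that rejected many of them. Hence few colors reach the higher levels, and the lists are short.

For Theorem~\ref{thm:vc}, we give each hyperedge in a suitable subfamily $\Omega(m^{t-d})$ tuples of its own. A large hyperedge contains $\Omega(m)$ such hyperedges of different sizes, and each size uses its own palette. For the lower bound, we construct hypergraphs in which every coloring has a hyperedge where the color of a tuple does not depend on its last $d-1$ vertices.

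Section~\ref{sec:discs} treats pairs and discs, Section~\ref{sec:pd} completes the proof of Theorem~\ref{thm:pd}, and Section~\ref{sec:vc} proves Theorem~\ref{thm:vc}. Section~\ref{sec:disc} contains consequences and questions, including a linear bound for balls in higher dimensions.

\section{The optimal bound for pairs and discs}\label{sec:discs}
The \emph{Delaunay graph} of a hypergraph is the graph formed by its two-element hyperedges. We use only two properties of a hypergraph $H=(V,E)$ defined by discs.
\begin{itemize}
\item[(P)] The Delaunay graph of every trace of $H$ is planar.
\item[(EH)] For every nonempty $W\subseteq V$ and every nonempty finite family $(e_c)_{c\in Y}$ of hyperedges, repetitions allowed, there are $W'\subseteq W$ and $Y'\subseteq Y$ with $|W'|\geq\gamma|W|$ and $|Y'|\geq\gamma|Y|$ such that either $W'\subseteq e_c$ for all $c\in Y'$, or $W'\cap e_c=\emptyset$ for all $c\in Y'$.
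\end{itemize}
Here $\gamma\in(0,1)$ is an absolute constant. For discs, (P) is classical and (EH) is an instance of the strong Erd\H os--Hajnal property of semi-algebraic relations~\cite{APPRS}. We prove both for all pseudo-discs in Section~\ref{sec:pd}. In this section $H$ is any hypergraph with (P) and (EH), and constants depend only on $\gamma$. Since $K_5$ is not planar, (P) implies that the VC-dimension is at most $4$.

We begin with two lemmas from~\cite{Smo}, which need only (P), and include their short proofs. For $X\subseteq V$ and real $m\geq2$, let $G_m(X)$ be the graph on $X$ in which two vertices are adjacent if they lie in a hyperedge $e$ with $|e\cap X|\leq m$.

\begin{lemma}\label{lem:sparse}
The graph $G_m(X)$ has at most $9m|X|$ edges.
\end{lemma}
\begin{proof}
Following Clarkson and Shor~\cite{CS}, keep each vertex of $X$ independently with probability $1/m$. An edge of $G_m(X)$ becomes a Delaunay edge of the trace on the sample with probability at least $m^{-2}(1-1/m)^{m-2}\geq1/(3m^2)$. By (P), the expected number of Delaunay edges is at most $3|X|/m$.
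\end{proof}

From now on $m$ is a sufficiently large integer.

\begin{lemma}\label{lem:local}
There is an absolute constant $c_0>0$ such that every $W\subseteq V$ with $|W|\leq18m$ has a vertex coloring with $\ell=\lfloor c_0m\rfloor$ colors in which $e\cap W$ contains all colors whenever $e\in E$ and $|e\cap W|\geq m/2$.
\end{lemma}
\begin{proof}
By the $\eps$-net theorem~\cite{HW}, there is a constant $b$ such that every $X\subseteq V$ has a subset of size at most $b$ meeting all nonempty sets $e\cap X$ of size at least $|X|/72$. Put $c_0=1/(4b)$. Remove such a subset from what remains of $W$, $\ell$ times in succession, and use these subsets as color classes. At most $m/4$ vertices are removed in total. So each relevant hyperedge always retains at least $m/4\geq|W|/72$ vertices, and meets every class. Leftover vertices get any color.
\end{proof}

We order $V$ from the last vertex to the first. If $X$ is the set of vertices not yet placed, Lemma~\ref{lem:sparse} gives a vertex $p$ of degree at most $18m$ in $G_m(X)$. Put $p$ after all other vertices of $X$, and let $N(p)$ be its neighborhood in $G_m(X)$. Thus $N(p)$ consists of at most $18m$ vertices that precede $p$. We say that $p$ has \emph{position} $i$ in a hyperedge $e$ if it is the $i$th vertex of $e$. In that case $|e\cap X|=i$, and so
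\begin{equation}\label{eq:order}
 \text{if $p$ has position $i\leq m$ in $e$, then $e\cap N(p)$ consists of the first $i-1$ vertices of $e$.}
\end{equation}
Because the graph is recomputed at each step, as in~\cite{ACCLS}, this holds for hyperedges of any size, and no shrinking lemma is needed.

\paragraph{Two tools.}
The first tool is a density version of (EH). Passing to such a version is standard (see, e.g.,~\cite{FPS}); we need a form that respects the order.

\begin{lemma}\label{lem:density}
There is a constant $B$ with the following property. Let $0<\eps\leq1/2$, let $W\subseteq V$ be nonempty, and let $(e_c)_{c\in Y}$ be a nonempty finite family of hyperedges. For each $c$, let $\tau_c$ be a final segment of $e_c\cap W$ with $|\tau_c|\geq\eps|W|$. Then there are $W'\subseteq W$ and $Y'\subseteq Y$ with $|W'|\geq\eps^B|W|$ and $|Y'|\geq\eps^B|Y|$ such that $W'\subseteq\tau_c$ for all $c\in Y'$.
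\end{lemma}
\begin{proof}
Let $x_c$ be the first vertex of $\tau_c$. Consider the $W\times Y$ matrix whose entry $(q,c)$ is $1$ if $q\in\tau_c$, that is, if $q\in e_c$ and $q\geq x_c$, and is $0$ otherwise.

We claim that every submatrix has a constant submatrix with at least a fraction $\beta=\gamma^2/4$ of its entries. Apply (EH) to its rows and columns to get $W_1$ and $Y_1$. If the hyperedges avoid $W_1$, then $W_1\times Y_1$ is all zero. Otherwise they all contain $W_1$; let $z$ be a median of $W_1$. If $x_c\leq z$ for at least half of the $c\in Y_1$, these columns and the rows $q\geq z$ of $W_1$ give an all-one submatrix. If not, the columns with $x_c>z$ and the rows $q\leq z$ give an all-zero submatrix. This proves the claim.

Remove such a constant submatrix from the whole matrix, split the rest into at most two submatrices, and repeat in each of them. After $h=\lceil\beta^{-1}\ln(2/\eps)\rceil$ rounds, fewer than $2^h$ submatrices have been removed, and at most an $\eps/2$ fraction of the entries remains. At least an $\eps$ fraction of all entries are ones. So some removed all-one submatrix $W'\times Y'$ satisfies
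\[
 \frac{|W'|}{|W|}\cdot\frac{|Y'|}{|Y|}\geq\frac{\eps}{2^{h+1}}\geq\frac\eps4\Bigl(\frac\eps2\Bigr)^{1/\beta}\geq\eps^{3+2/\beta}.
\]
Both factors on the left are at most $1$, so $B=3+2/\beta$ works.
\end{proof}

The second tool is the usual random construction of a disperser (cf.~\cite{RT}).

\begin{lemma}\label{lem:disperser}
For all positive integers $k,M,r$ there are sets $S(1),\dots,S(k)\subseteq[M]$ of size at most $r$ such that, for every nonempty $X\subseteq[M]$ and $\mu=r|X|/M$,
\[
 |\{c\in[k]:S(c)\cap X=\emptyset\}|\leq\frac{4k}{\mu^2}+\frac{2M}\mu .
\]
\end{lemma}
\begin{proof}
Form each $S(c)$ from $r$ independent uniform elements of $[M]$. Fix $X$, and let $Z$ be the number of sets that miss it. The sets miss $X$ independently, each with probability at most $\mathrm e^{-\mu}$. Therefore
\[
 \mathbb E\,\mathrm e^{\mu Z/2}\leq(1+\mathrm e^{-\mu/2})^k\leq\exp(k\mathrm e^{-\mu/2})\leq\exp(2k/\mu).
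\]
By Markov's inequality, $\mu Z/2>2k/\mu+M$ has probability at most $\mathrm e^{-M}$. A union bound over the $2^M$ sets $X$ finishes the proof.
\end{proof}

\paragraph{Covering lists.}
The next theorem is the main step. As in the quasi-uniform sampling of Varadarajan~\cite{Var} and Chan et al.~\cite{CGKS}, a vertex is called upon when some hyperedge is in danger of being missed. That method produces one random net and bounds the probability that a given vertex is used. Here we need $k$ nets at once, with a bound on how often \emph{every} vertex is used, regardless of $|V|$.

\begin{theorem}[Covering lists]\label{thm:lists}
There is a constant $C_1$ such that, for all sufficiently large $m$ and all $k\geq1$, there are lists $L(p)\subseteq[k]$, $p\in V$, with
\[
 |L(p)|\leq C_1\bigl(k/m+(\log m)^{C_1}\bigr)
\]
and the following property. For every hyperedge $e$ with $|e|\geq m$ and every $c\in[k]$, some vertex $p$ with $c\in L(p)$ has a position $i$ in $e$ with $\lceil m/2\rceil<i\leq m$.
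\end{theorem}
\begin{proof}
Put $M=36m$ and $J=\lceil\log_2M\rceil$. For $0\leq j<J$, let $S_j(1),\dots,S_j(k)\subseteq[M]$ be given by Lemma~\ref{lem:disperser} with $r=2^j$. Let $S_J(c)=[M]$ for all $c$. Then $|S_j(c)|\leq2^j$ for all $j\leq J$. Define
\[
 \theta_0=\lceil m/2\rceil,\qquad\theta_{j+1}=\theta_j+\Bigl\lceil\frac m{8(j+1)^2}\Bigr\rceil\quad(0\leq j<J).
\]
As $m$ is large, $\theta_J\leq3m/4+J+1<m$.

\emph{The construction.} We go through the vertices in order, giving each $p$ a label $\phi(p)\in[M]$ and a list $L(p)$. For $0\leq j\leq J$, let $U_j(p)$ be the set of colors $c$ for which there is a hyperedge $e$, called a \emph{witness}, such that
\begin{itemize}
\item $p$ has a position $i$ in $e$ with $\theta_j<i\leq m$, and
\item none of the vertices in positions $\theta_0+1,\dots,i-1$ of $e$ has $c$ in its list.
\end{itemize}
These are the colors overdue at level $j$. They are determined by the lists of earlier vertices. For $a\in[M]$ put
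\[
 L_a(p)=\bigcup_{j=0}^J\{c\in U_j(p):a\in S_j(c)\}.
\]
Then $\sum_a|L_a(p)|\leq\sum_j2^j|U_j(p)|$. At least $M/2$ labels are unused on $N(p)$. Let $\phi(p)$ be one of these that minimizes $|L_a(p)|$, and set $L(p)=L_{\phi(p)}(p)$. Thus
\begin{equation}\label{eq:load}
 |L(p)|\leq\frac2M\sum_{j=0}^J2^j|U_j(p)|.
\end{equation}
By~\eqref{eq:order}, the vertices in positions at most $m$ of any hyperedge have distinct labels.

\emph{All colors are covered.} Let $p$ be the $m$th vertex of $e$. If $c$ is not in the list of any vertex in positions $\theta_0+1,\dots,m-1$, then $c\in U_J(p)$. Since $S_J(c)=[M]$, we get $c\in L(p)$.

\emph{The lists are short.} Fix $p$ and $j<J$, and suppose that $Y=U_{j+1}(p)$ is nonempty. For $c\in Y$ choose a witness $e_c$, and let $i_c>\theta_{j+1}$ be the position of $p$ in it. Let $\tau_c$ be the set of vertices in positions $\theta_j+1,\dots,i_c-1$ of $e_c$. For $q\in\tau_c$, the same hyperedge witnesses that $c\in U_j(q)$, and yet $c\notin L(q)$. Hence
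\begin{equation}\label{eq:reject}
 \phi(q)\notin S_j(c)\qquad\text{for all }c\in Y\text{ and }q\in\tau_c.
\end{equation}

Put $W=N(p)$. By~\eqref{eq:order}, we have $|W|\geq m/2$, and $\tau_c$ is a final segment of $e_c\cap W$. Moreover,
\[
 |\tau_c|\geq\theta_{j+1}-\theta_j\geq\eps_j|W|,\qquad\text{where }\eps_j=\frac1{144(j+1)^2}.
\]
Let $\delta_j=\eps_j^B/72$. Lemma~\ref{lem:density} gives $W'\subseteq W$ and $Y'\subseteq Y$ with $|W'|\geq\eps_j^Bm/2=\delta_jM$ and $|Y'|\geq\delta_j|Y|$, such that $W'\subseteq\tau_c$ for all $c\in Y'$. As $W'$ lies among the first $m$ vertices of a hyperedge, its labels are distinct. So $X=\phi(W')$ has at least $\delta_jM$ elements, and by~\eqref{eq:reject} it is disjoint from $S_j(c)$ for all $c\in Y'$. Lemma~\ref{lem:disperser}, with $\mu\geq2^j\delta_j$, now yields
\[
 \delta_j|U_{j+1}(p)|\leq|Y'|\leq\frac{4k}{4^j\delta_j^2}+\frac{2M}{2^j\delta_j}.
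\]
Substituting these bounds and $|U_0(p)|\leq k$ into~\eqref{eq:load}, we obtain
\[
 |L(p)|\leq\frac{2k}M+\frac{16k}M\sum_{j<J}\frac1{2^j\delta_j^3}+8\sum_{j<J}\frac1{\delta_j^2}.
\]
Since $1/\delta_j=O((j+1)^{2B})$, the first sum is $O(1)$ and the second is $O(J^{4B+1})$.
\end{proof}

\paragraph{From lists to pairs.}
Take $m=\lceil A\sqrt k\rceil$ for a large constant $A$. Then every list has at most $C_1(m/A^2+(\log m)^{C_1})\leq\ell$ colors. For each $p$, color $N(p)$ with $\ell$ local colors by Lemma~\ref{lem:local}. If $L(p)\neq\emptyset$, fix a map from $[\ell]$ onto $L(p)$, and give each pair $pq$ with $q\in N(p)$ the image of the local color of $q$. A pair is treated only at its later vertex, so there are no conflicts. The remaining pairs get any color.

Let $|e|\geq m$ and $c\in[k]$, and take $p\in e$ as in Theorem~\ref{thm:lists}. By~\eqref{eq:order}, $|e\cap N(p)|\geq m/2$, so $e\cap N(p)$ contains every local color. Hence $e$ contains a pair $pq$ of color $c$. This proves $f_H(2,k)=O(\sqrt k)$.

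\section{Pseudo-discs and tuples of any size}\label{sec:pd}
We now verify (P) and (EH) for pseudo-discs, and then pass from pairs to $t$-tuples. Let $\overline H$ denote the hypergraph on $V$ with hyperedges $V\setminus e$, $e\in E$.

\paragraph{The two properties for pseudo-discs.}
Property (P) is known for pseudo-discs~\cite{BPR}. We need it for their complements too, and the usual parity argument covers both cases.

\begin{lemma}\label{lem:planar}
If $H\in\HH_{\mathrm{pd}}$, then both $H$ and $\overline H$ satisfy {\rm(P)}.
\end{lemma}
\begin{proof}
We first recall why $R_1\setminus R_2$ is path-connected when $R_1,R_2$ are pseudo-discs and neither contains the other. The set $\partial R_2\setminus\partial R_1$ has at most two components, each in the interior or the exterior of $R_1$. They are not all in the interior, since $R_2\not\subseteq R_1$. If none is, let $\Omega$ be the interior of $R_1$. If one is, it cuts the interior of $R_1$ into two Jordan domains, one inside and one outside $R_2$; let $\Omega$ be the latter. In both cases $\Omega\subseteq R_1\setminus R_2\subseteq\overline\Omega$, and such a set is path-connected by the Schoenflies theorem.

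Let $\mathcal U$ be either the family of pseudo-discs or the family of their complements. Its members are path-connected, and so is the difference of any two members neither of which contains the other. Let $X$ be a finite point set. For each Delaunay edge $g=X\cap U_g$, where $U_g\in\mathcal U$, join the ends of $g$ by an arc $\alpha_g\subseteq U_g$. If $g$ and $h$ are disjoint edges, then $g\subseteq U_g\setminus U_h$ and $h\subseteq U_h\setminus U_g$. So we can also join the ends of $g$ by an arc $\alpha_{g,h}\subseteq U_g\setminus U_h$, and those of $h$ by an arc $\alpha_{h,g}\subseteq U_h\setminus U_g$. Then $\alpha_{g,h}$ avoids $\alpha_h\cup\alpha_{h,g}$, and $\alpha_{h,g}$ avoids $\alpha_g$.

Replace all these arcs by polygonal arcs in general position with the same ends, so close to the original ones that disjoint arcs stay disjoint and $\alpha_g$ still avoids $X\setminus g$. The closed curves $\alpha_g\cup\alpha_{g,h}$ and $\alpha_h\cup\alpha_{h,g}$ cross an even number of times, hence so do $\alpha_g$ and $\alpha_h$. A graph drawn so that any two disjoint edges cross an even number of times is planar, by the Hanani--Tutte theorem~\cite{Tutte}.
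\end{proof}

To derive (EH) we use two known results. The first is a consequence of Haussler's packing lemma~\cite{Haussler}: for each $\delta>0$ there is $K(\delta)$ such that a family of subsets of an $n$-set with VC-dimension at most $4$, whose members pairwise differ in more than $\delta n$ elements, has at most $K(\delta)$ members. The second is a theorem of Chudnovsky, Scott, Seymour and Spirkl~\cite[1.4]{CSSS}, which we state for $K_{3,3}$: there is $\eta\in(0,1)$ such that every graph with $n\geq2$ vertices, at most $\eta n^2$ edges and no induced subdivision of $K_{3,3}$ has two disjoint vertex sets of size at least $\eta n$ with no edge between them.

\begin{lemma}\label{lem:EH}
If $H$ and $\overline H$ satisfy {\rm(P)}, then $H$ satisfies {\rm(EH)} with an absolute constant $\gamma$.
\end{lemma}
\begin{proof}
Let $W$ and $(e_c)_{c\in Y}$ be given, and put $n=|W|$ and $\delta=\eta/18$. If $\delta n<2$, let $W'$ be a single vertex; at least half of the hyperedges contain it or at least half avoid it. So assume $\delta n\geq2$.

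Take a maximal subfamily of the sets $e_c\cap W$ that pairwise differ in more than $\delta n$ elements. It has at most $K(\delta)$ members, and every $e_c\cap W$ differs from one of them in at most $\delta n$ elements. Hence there are a hyperedge $e$ and a set $Y_1\subseteq Y$ with $|Y_1|\geq|Y|/K(\delta)$ such that $|(e_c\triangle e)\cap W|\leq\delta n$ for all $c\in Y_1$. The hypothesis and the conclusion are invariant under complementing all hyperedges. We may therefore assume that $W_1=W\setminus e$ has at least $n/2$ elements. Note that $|e_c\cap W_1|\leq\delta n$ for $c\in Y_1$.

By Lemma~\ref{lem:sparse}, the graph $G=G_{\delta n}(W_1)$ has at most $9\delta n|W_1|\leq\eta|W_1|^2$ edges. Suppose that an induced subgraph $G[X]$ is triangle-free. Each of its edges lies in a hyperedge $e'$ for which $e'\cap W_1$ is a clique of $G$, so $e'\cap X$ is exactly that edge. Thus $G[X]$ is a subgraph of the Delaunay graph of $H[X]$, and is planar. Subdivisions of $K_{3,3}$ are triangle-free and not planar, so $G$ has no induced one.

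It follows that there are disjoint $A_1,A_2\subseteq W_1$ of size at least $\eta n/2$ with no edge of $G$ between them. For $c\in Y_1$ the set $e_c\cap W_1$ is a clique, so it avoids $A_1$ or $A_2$. One of these two sets is avoided for at least half of the $c\in Y_1$, and we take it as $W'$.
\end{proof}

\paragraph{Larger tuples.}
As in~\cite{BDMSSS,Smo}, we use sets of local colors to name the colors of tuples.

\begin{proof}[Proof of Theorem~\ref{thm:pd}]
The lower bound is the counting bound. Let $H\in\HH_{\mathrm{pd}}$. By Lemmas~\ref{lem:planar} and~\ref{lem:EH}, the results of Section~\ref{sec:discs} apply to $H$ with absolute constants. Take $m=\lceil Atk^{1/t}\rceil$, where $A$ is a large absolute constant, and let $\ell=\lfloor c_0m\rfloor$. Then $\ell\geq tk^{1/t}\geq t$, and so
\[
 \binom\ell{t-1}\geq\Bigl(\frac\ell{t-1}\Bigr)^{t-1}\geq k^{1-1/t}\geq\frac{2C_1k}m,
 \qquad
 \binom\ell{t-1}\geq\ell\geq2C_1(\log m)^{C_1}.
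\]
Thus the lists of Theorem~\ref{thm:lists} have size at most $\binom\ell{t-1}$.

For each $p$ with $L(p)\neq\emptyset$, color $N(p)$ by Lemma~\ref{lem:local} and fix a map $\psi_p$ from the $(t-1)$-subsets of $[\ell]$ onto $L(p)$. If $Q\subseteq N(p)$ consists of $t-1$ vertices with distinct local colors, give $Q\cup\{p\}$ the image under $\psi_p$ of this set of local colors. Again a tuple is treated only at its last vertex, and the remaining tuples get any color.

Given a hyperedge $e$ with $|e|\geq m$ and a color $c$, take $p$ as in Theorem~\ref{thm:lists}. The set $e\cap N(p)$ has at least $m/2$ vertices, so it contains all local colors. It therefore contains a set $Q$ whose set of local colors is mapped to $c$, and $Q\cup\{p\}\subseteq e$ has color $c$.
\end{proof}

Hypergraphs defined by homothets of a planar convex body belong to $\HH_{\mathrm{pd}}$ (see the proof of~\cite[Corollary~5]{Smo}), so Theorem~\ref{thm:pd} covers them, with a constant independent of the body.

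\section{The exact exponent for bounded VC-dimension}\label{sec:vc}
For a family $\BB$ of sets, its \emph{$s$-shadow} $\partial_s\BB$ consists of the $s$-sets contained in some member of $\BB$. The proof in~\cite{Smo} combines a shadow inequality with Hall's theorem to assign tuples to their $d$-subsets. We use the same two ingredients, but assign tuples to the hyperedges themselves.

\paragraph{The upper bound.}
The following lemma is the inclusion-matrix argument of Frankl and Pach~\cite{FP}, carried out modulo a prime. For $(d+1)$-uniform families this shadow form is stated in~\cite{GXYZZ}.

\begin{lemma}\label{lem:FP}
Let $q>d$ be a prime. If $\BB$ has VC-dimension at most $d$ and $|e|\equiv d\pmod q$ for all $e\in\BB$, then $|\BB|\leq|\partial_d\BB|$.
\end{lemma}
\begin{proof}
Otherwise there are $\lambda_e\in\mathbb F_q$, $e\in\BB$, not all zero, such that $g(S)=\sum_{e\supseteq S}\lambda_e$ vanishes on all $d$-sets $S$. Let $R$ be a set of size $i<d$. Since $d-i<q$, we have $\binom{|e|-i}{d-i}\equiv\binom{d-i}{d-i}=1\pmod q$ for $e\in\BB$. Hence
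\[
 g(R)=\sum_{e\supseteq R}\lambda_e\binom{|e|-i}{d-i}=\sum_{S\supseteq R,\ |S|=d}g(S)=0.
\]
On the other hand, $g(e)\neq0$ if $e$ is maximal with $\lambda_e\neq0$. Let $Z$ be a minimal set with $g(Z)\neq0$; then $|Z|>d$. For each $R\subseteq Z$, inclusion--exclusion gives
\[
 \sum_{e:\,e\cap Z=R}\lambda_e=\sum_{R\subseteq R'\subseteq Z}(-1)^{|R'\setminus R|}g(R')=\pm g(Z)\neq0.
\]
So $\BB$ shatters $Z$, a contradiction.
\end{proof}

\begin{lemma}[Private tuples]\label{lem:private}
Let $H$ have VC-dimension at most $d$, let $h\geq t\geq d$, and let $q>d$ be a prime. Let $E'$ be the set of hyperedges $e$ with $|e|\geq h$ and $|e|\equiv d\pmod q$. One can assign
\[
 b=\left\lfloor\binom{h-d}{t-d}\Big/\binom td\right\rfloor
\]
of its $t$-tuples to each $e\in E'$ so that no tuple is assigned twice.
\end{lemma}
\begin{proof}
Let $\BB\subseteq E'$. Each member of $\partial_d\BB$ lies in at least $\binom{h-d}{t-d}$ members of $\partial_t\BB$, and a $t$-set has $\binom td$ subsets of size $d$. By Lemma~\ref{lem:FP},
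\[
 |\partial_t\BB|\geq b\,|\partial_d\BB|\geq b\,|\BB|.
\]
This is Hall's condition for matching $b$ copies of every $e\in E'$ to tuples contained in $e$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:vc}]
Let $H\in\HH_d$ and $t\geq d$, and let $q$ be the least prime above $d$. For a large integer $h$, let $I$ be the set of integers in $[h,2h]$ congruent to $d$ modulo $q$. Apply Lemma~\ref{lem:private}. For each hyperedge $e$ with $|e|\in I$, give its $b$ tuples the colors $(|e|,1),\dots,(|e|,b)$. The remaining tuples get any color in $I\times[b]$.

By shrinkability, a hyperedge with at least $2h$ vertices contains a hyperedge of each size in $I$. It therefore contains all $|I|b=\Omega_{d,t}(h^{t-d+1})$ colors. For a suitable $h=O_{d,t}(k^{1/(t-d+1)})$ this number is at least $k$, and we merge colors to leave exactly $k$.
\end{proof}

\paragraph{The lower bound.}
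We need a sparse Ramsey theorem of a well-known type; see~\cite{Spencer,NR} for results of this kind. We include a proof of the form that we use.

\begin{lemma}\label{lem:ramsey}
For all integers $u>r\geq1$ and $K\geq1$ there are a finite set $Z$ and a family of $u$-subsets of $Z$, called blocks, such that any two blocks share at most $r$ elements, and every $K$-coloring of the $r$-subsets of $Z$ is constant on the $r$-subsets of some block.
\end{lemma}
\begin{proof}
By Ramsey's theorem and averaging, there is $\rho>0$ such that, for large $n$, each $K$-coloring of the $r$-subsets of $Z=[n]$ makes at least a $\rho$ fraction of the $u$-sets monochromatic. Choose $N=\lceil8\rho^{-1}(1+\ln K)n^r\rceil$ independent uniform $u$-sets. By Chernoff's bound, a fixed coloring makes fewer than $\rho N/2$ of them monochromatic with probability at most $\mathrm e^{-\rho N/8}\leq(\mathrm eK)^{-n^r}$. There are at most $K^{n^r}$ colorings, so with probability $1-o(1)$ this happens for none of them. The expected number of pairs of chosen sets sharing more than $r$ elements is $O(N^2n^{-r-1})=o(N)$. So in some outcome every coloring has at least $\rho N/2$ monochromatic chosen sets and there are fewer than $\rho N/4$ such pairs. Delete one set from each of these pairs.
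\end{proof}

Call a family $\FF$ of subsets of a linearly ordered set \emph{$d$-determined} if, whenever $x_0<x_1<\dots<x_d$ lie in a member of $\FF$, every member containing $x_1,\dots,x_d$ also contains $x_0$. Let $H_\FF$ be the hypergraph of all initial segments of members of $\FF$. It is shrinkable. If $\FF$ is $d$-determined, then $H_\FF\in\HH_d$. Indeed, if $X=\{x_0<\dots<x_d\}$ lies in a hyperedge, then every hyperedge containing $x_1,\dots,x_d$ contains $x_0$, so $X$ is not shattered.

For a set $T$ with at least $d$ elements, let $T^-$ be obtained by deleting its $d-1$ largest elements. The next construction imitates the end-homogeneous sequences of Erd\H os and Rado~\cite{ER}, with each homogeneous set taken from a sparse family of blocks. It was suggested by the Ramsey theory of structures with closures~\cite{HN}.

\begin{lemma}\label{lem:construction}
Let $d\geq2$, $m\geq0$ and $K\geq1$. There are a finite ordered set $V$ with $|V|\geq d$ and a $d$-determined family $\FF$ of $m$-subsets of $V$ with the following property. For every $K$-coloring $\chi$ of all subsets of $V$ there is $F\in\FF$ such that, for $T\subseteq F$ with $|T|\geq d$, the color $\chi(T)$ depends only on $T^-$.
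\end{lemma}
\begin{proof}
We use induction on $m$, for all $K$ at once. For $m=0$ take $V=[d]$ and $\FF=\{\emptyset\}$. For $m\geq1$, let $(V',\FF')$ be given for $m-1$ and $K^2$ colors. Take $Z$ and its blocks from Lemma~\ref{lem:ramsey} with $u=|V'|$, $r=d-1$ and $K$ colors, and order $Z$ arbitrarily. For each block $Q$, let $\FF_Q$ be the image of $\FF'$ under the order isomorphism $V'\to Q$. Add a new vertex $v$ below all of $Z$, and put
\[
 V=\{v\}\cup Z,\qquad\FF=\{\{v\}\cup F':F'\in\FF_Q\text{ for some block }Q\}.
\]

Suppose that $x_0<\dots<x_d$ lie in a member of $\FF$ arising from the block $Q$. If $x_0=v$, then every member contains $x_0$. Otherwise, $Q$ is the only block containing $x_1,\dots,x_d$, and the required property is inherited from $\FF_Q$. So $\FF$ is $d$-determined.

Given $\chi$, choose a block $Q$ such that $\chi(\{v\}\cup S)$ is the same for all $(d-1)$-subsets $S$ of $Q$. Color each $T\subseteq Q$ with the pair $\chi'(T)=(\chi(T),\chi(\{v\}\cup T))$. Let $F'\in\FF_Q$ be given by the induction hypothesis for $\chi'$, and let $F=\{v\}\cup F'$. Consider $T\subseteq F$ with $|T|\geq d$, and note that $v\in T$ if and only if $v\in T^-$. If $v\notin T^-$, then $\chi(T)$ is the first coordinate of $\chi'(T)$. If $T^-=\{v\}$, then $\chi(T)$ is fixed by the choice of $Q$. Otherwise $T\setminus\{v\}$ has at least $d$ elements, $(T\setminus\{v\})^-=T^-\setminus\{v\}$, and $\chi(T)$ is the second coordinate of $\chi'(T\setminus\{v\})$. In each case $\chi(T)$ is determined by $T^-$.
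\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:vc}]
Let $t\geq d$ and $m=f_{\HH_d}(t,k)$. If $d=1$, the initial segments of one ordered $m$-set show that $k\leq\binom mt\leq m^t$. If $d\geq2$, take $\FF$ from Lemma~\ref{lem:construction} with $K=k$. Then $H_\FF\in\HH_d$ has a $(t,k,m)$-polychromatic coloring, which we extend arbitrarily to all subsets. In some $m$-element hyperedge the color of a $t$-tuple $T$ depends only on the $(t-d+1)$-set $T^-$. Hence $k\leq m^{t-d+1}$.

Now let $t<d$ and let $m>t$ be arbitrary. Let $\FF$ be the family of blocks from Lemma~\ref{lem:ramsey} with $u=m$, $r=t$ and $K=k$. Any $d$ vertices lie in at most one block, so $\FF$ is $d$-determined for any order and $H_\FF\in\HH_d$. Every $k$-coloring of the $t$-tuples leaves a monochromatic hyperedge of size $m$. Thus $f_{\HH_d}(t,k)>m$.
\end{proof}

\section{Discussion and open problems}\label{sec:disc}

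\paragraph{Disjoint tuple nets.}
Let $n=|V|$. A family of $t$-tuples is an \emph{$\eps$-$t$-net} if every hyperedge with at least $\eps n$ vertices contains one of its members~\cite{AJKSY}. The color classes of a $(t,k,f)$-polychromatic coloring with $f\leq\eps n$ are such nets. Our theorems therefore sharpen~\cite[Corollary~11]{Smo} by a factor of $\eps n$.

\begin{corollary}
Fix $t$ and $d$, and let $\eps n$ be sufficiently large, where $0<\eps<1$. If $H\in\HH_{\mathrm{pd}}$ and $t\geq2$, the $t$-tuples can be partitioned into $\Omega_t((\eps n)^t)$ $\eps$-$t$-nets. If $H\in\HH_d$ and $t\geq d$, they can be partitioned into $\Omega_{d,t}((\eps n)^{t-d+1})$ such nets.
\end{corollary}

The first bound is tight whenever some hyperedge has $\lceil\eps n\rceil$ vertices.

\paragraph{Balls in higher dimensions.}
For balls in $\mathbb R^D$ and $t=\lfloor(D+3)/2\rfloor$, the threshold in~\cite{BDMSSS} is exponential, and~\cite{Smo} asks whether its shadow criterion applies at this tuple size. It does, by the Gr\"unbaum--Kalai--Sarkaria inequality proved by Adiprasito~\cite{Adi}: an $s$-dimensional simplicial complex that embeds piecewise linearly in $\mathbb R^{2s}$ has at most $s+2$ times as many $s$-faces as $(s-1)$-faces. The case of the criterion~\cite[Theorem~9]{Smo} that we need is the following. If $H$ is shrinkable, has bounded VC-dimension, and $|\BB|=O(|\partial_s\BB|)$ for every family $\BB$ of $(s+1)$-element hyperedges of a trace of $H$, then $f_H(s+1,k)=O(k)$.

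\begin{proposition}
If $H$ is defined by a finite point set and all balls in $\mathbb R^D$, then $f_H(\lfloor(D+3)/2\rfloor,k)=O_D(k)$.
\end{proposition}
\begin{proof}
Put $s=\lceil D/2\rceil$, so that the tuple size is $s+1$. The hypergraph is shrinkable~\cite{BDMSSS} and has VC-dimension at most $D+1$. Realize it in $\mathbb R^{2s}\supseteq\mathbb R^D$ with one ball per hyperedge. After slightly enlarging the balls and perturbing the points, any $2s+1$ or fewer points are affinely independent.

Let $\BB$ be a family of $(s+1)$-element hyperedges of a trace, and consider the convex hulls of subsets of its members. Two such simplices with at most $2s+1$ vertices in total meet only in their common face. In the remaining case they are spanned by two disjoint members of $\BB$. Each of these lies inside its own ball and outside the other one, so the radical hyperplane of the two balls strictly separates them. Thus the complex generated by $\BB$ is embedded in $\mathbb R^{2s}$, and $|\BB|\leq(s+2)|\partial_s\BB|$.
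\end{proof}

\paragraph{Open problems.}
We do not know the true exponent for balls when $D\geq3$.

We also do not know whether shrinkability can be dropped from Theorem~\ref{thm:vc}. Adding all initial segments of hyperedges, in any fixed order, makes a hypergraph shrinkable. It raises the VC-dimension by at most one, because a set shattered afterwards, minus its last element, was shattered before. So \emph{every} hypergraph of VC-dimension at most $d$ has $f_H(t,k)=O_{d,t}(k^{1/(t-d)})$ for $t>d$. This is the bound of~\cite{Smo} without the shrinkability assumption, and the right exponent for this larger class lies between $1/(t-d+1)$ and $1/(t-d)$.

Finally, can the polylogarithmic term in Theorem~\ref{thm:lists} be replaced by a constant? This would give each point $O(1)$ colors so that every pseudo-disc with $\Omega(k)$ points sees all $k$ colors.

\end{document}
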